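# Newton maps at the boundary: realization of rescaling limits and the sharp mass bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which finite lists of polynomials occur as the higher-period rescaling limits of a holomorphic family of degree $d$ Newton maps. In particular, Nie's bounds $d-3$ on their number and $2^{d-3}$ on their degree are attained for every $d\ge4$. We also replace Nie's lower bound $d/(2d-1)$ for the limiting mass at infinity by the optimal constant, which always exceeds $3/4$.

## 1. Introduction

A *Newton map of degree $d$* is a map $N_P(z)=z-P(z)/P'(z)$, where $P$ has degree $d$ and simple roots. A *holomorphic family* is a holomorphic germ $t\mapsto N_t\in\mathbb P^{2d+1}$ such that $N_t$ is a Newton map of degree $d$ for $t\ne0$.

Following Kiwi [K], a *rescaling* is a family of Möbius maps $M_t$, meromorphic at $t=0$, such that for some $q\geq1$
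$$M_t^{-1}\circ N_t^q\circ M_t\longrightarrow g,\qquad \deg g\ge2,$$
locally uniformly off a finite set. The least such $q$ is the *period*, and the corresponding $g$ is the *rescaling limit*. We allow base changes $t\mapsto t^m$, so the generalized rescalings of [N] are included. A class of dynamically dependent rescalings is called a *rescaling cycle* (see §2).

### Previous results

For arbitrary rational maps, Kiwi [K] proved that at most $2d-2$ rescaling cycles have limits that are not postcritically finite. Favre and Gong [FG] extended this finiteness to generalized rescaling limits of sequences. For families of polynomials, Hsia, Nie and Wu [HNW] characterized the possible periods and degrees of rescaling limits. Limits of measures of maximal entropy were studied by DeMarco [D], DeMarco–Faber [DF] and Kiwi–Nie [KN].

For Newton maps, the best results I know are the two main theorems of Nie [N].

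* A family has at most $d-1$ rescaling cycles of period one and at most $d-3$ of higher period. The higher-period limits are conjugate to polynomials of degree at most $2^{d-3}$. For $d=4$, Nie also realizes every quadratic polynomial.
* Suppose $N_t$ converges to the indeterminacy locus $I(d)$ of iteration, or equivalently that all roots tend to $\infty$. Then the limit $\mu$ of the measures of maximal entropy satisfies $\mu(\{\infty\})\ge d/(2d-1)$. Nie notes that this is not sharp, and gives a cubic example with mass $5/6$.

### New results

Write a polynomial $g$ of degree at least two as $g=p_\ell\circ\dots\circ p_1$, with each $p_i$ indecomposable of degree at least two. By Ritt's theorem [R], the multiset of degrees $\deg p_i$ depends only on $g$. Put
$$\ell(g)=\ell,\qquad \kappa(g)=\sum_{i=1}^{\ell}(\deg p_i-1).$$

A family has *type* $(k;g_1,\dots,g_s)$ if it has exactly $k$ rescaling cycles of period one and exactly $s$ of higher period, and the $j$-th of the latter contains a rescaling with limit $g_j$.

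**Theorem A.** Let $d\ge3$, $k\ge1$ and $s\ge0$, and let $g_1,\dots,g_s$ be complex polynomials of degree at least two. A holomorphic family of degree $d$ Newton maps of type $(k;g_1,\dots,g_s)$ exists if and only if
$$k+\sum_{j=1}^s\kappa(g_j)\le d-1,\qquad\text{and } k\ge2 \text{ if } s\ge1. \tag{1}$$
When (1) holds, the periods can be prescribed to be any integers $q_j\ge3\ell(g_j)$.

**Corollary.** Let $d\ge4$.

1. A polynomial $g$ is a higher-period rescaling limit in degree $d$ if and only if $d\ge\kappa(g)+3$.
2. Any $d-3$ quadratic polynomials occur simultaneously, with any prescribed periods $\ge3$.
3. An integer with prime factorization $\pi_1\cdots\pi_l$ is the degree of a higher-period limit if and only if $\sum(\pi_i-1)\le d-3$. The limits of degree $2^{d-3}$ are, up to conjugacy, exactly the compositions of $d-3$ quadratic polynomials.

The corollary follows from Theorem A and two elementary inequalities: $ab-1\ge(a-1)+(b-1)$, and $m<2^{m-1}$ for $m\ge3$.

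The main new content of Theorem A is existence. It prescribes the limit maps themselves, not only their degrees. Necessity refines Nie's count of "totally free" critical points [N, §5.3], and we give a full proof of it. Periods below $3\ell(g_j)$ are not classified here, but §6 shows that the bound $3$ in part 2 of the corollary is optimal for every $d\ge5$.

**Theorem B.** Let $N_n$ be any sequence of Newton maps of degree $d\ge2$ whose roots all tend to $\infty$. Every weak limit $\mu$ of their measures of maximal entropy satisfies
$$\mu(\{\infty\})\ \ge\ 1-\frac{\lfloor (d-1)^2/4\rfloor}{d(d-1)}\ >\ \frac34 .$$
For every $d$, some holomorphic family attains equality in the first inequality.

## 2. Preliminaries

### Degenerate Newton maps

A point of $\mathbb P^{2d+1}$ is a pair of forms of degree $d$. Its *holes* are their common zeros. The *depth* $\delta(x)$ is the multiplicity of $x$ as a common zero. Cancelling the common factor leaves a rational map $f$. The point lies in $I(d)$ when $f$ is constant and its value is a hole.

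**Lemma 1.** Let $Q$ be a complex polynomial of degree $n$, where $2\le n\le d$, with distinct roots $a_1,\dots,a_e$ of multiplicities $n_1,\dots,n_e$. View $(zQ'-Q,\,Q')$ as a point of $\mathbb P^{2d+1}$.

1. The depths are $\delta(a_i)=n_i-1$ and $\delta(\infty)=d-n$, and they vanish elsewhere. They sum to $d-e$, and $f=N_Q$ has degree $e$.
2. The map $f$ fixes $a_i$ with multiplier $1-1/n_i$, and $\infty$ with multiplier $n/(n-1)$. In particular, every hole is fixed with local degree one.
3. If $x\in\mathbb C$ and $Q(x)\neq0$, then $\deg_xf=1+\operatorname{ord}_xQ''$.

If instead $n=1$, then $f\equiv a_1$ and the only hole is $\infty$.

*Proof.* The greatest common divisor of $zQ'-Q$ and $Q'$ is $\gcd(Q,Q')$, and $zQ'-Q$ has degree $n$ when $n\geq 2$. This gives 1. Part 2 follows by expanding at $a_i$ and at $\infty$. For 3, use $f'=QQ''/(Q')^2$ if $Q'(x)\ne0$. Otherwise $x$ is a pole of order $\operatorname{ord}_xQ'$. The case $n=1$ is immediate. ∎

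### Results from the complex theory

**(D)** (DeMarco [D, Theorem 0.1].) Suppose degree $d$ maps $F_n$ converge to $F\in\mathbb P^{2d+1}\setminus I(d)$. Then their measures of maximal entropy converge to a probability measure $\mu_F$. If the reduced map $f$ is constant, $\mu_F$ is supported on the holes. Otherwise
$$\mu_F(\{x\})=\sum_{j\ge0}d^{-j-1}\deg_x(f^j)\,\delta(f^j(x)).$$

**(F)** (Fatou; see [M, §8].) An attracting fixed point of a rational map of degree at least two attracts a critical point. If its multiplier is nonzero, it attracts a critical point with infinite orbit.

**(T)** (Thom [T]; see also [EKS].) Assign a partition of $\nu$ to each of finitely many distinct points of $\mathbb C$. Suppose that $\sum(m-1)=\nu-1$, where $m$ runs over all the parts. Then some polynomial of degree $\nu$ has these local degrees over these points.

### Results from the non-Archimedean theory

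Let $\mathbb L$ be the completed field of Puiseux series in $t$. A holomorphic family defines a Newton map $N=N_P$ with $P\in\mathbb L[z]$, acting on the Berkovich line.

A type II point $\xi$ corresponds to a closed disc $D_\xi\subset\mathbb L$. In an affine coordinate making $D_\xi$ the unit disc, the directions at $\xi$ are open discs $B_\xi(x)$ indexed by $x\in\widehat{\mathbb C}$. We identify discs with their Berkovich versions. The next two facts are standard [B, Fa].

**(B1)** A rational map $\phi$ sends $\xi$ to $\xi'$ exactly when its reduction $f$, in coordinates at $\xi$ and $\xi'$, is nonconstant. Then $\deg_\xi\phi=\deg f$. If $x$ is not a hole, $\phi$ maps $B_\xi(x)$ onto $B_{\xi'}(f(x))$ with degree $\deg_xf$. This map sends closed subdiscs onto closed subdiscs. The preimage of a closed subdisc is a finite disjoint union of closed subdiscs, whose degrees sum to $\deg_xf$.

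**(B2)** If $\phi(D_\xi)=D_{\xi'}$, then the reduction is a polynomial. Since the residue characteristic is zero, $D_\xi$ contains $\deg_\xi\phi-1$ critical points.

Critical points and zeros are always counted with multiplicity.

A type II cycle of period $q$ is *repelling* if $\deg_\xi N^q\ge2$ at its points. By [K, §3], sending $M_t$ to its image of the Gauss point identifies rescaling cycles with repelling type II cycles. The periods agree, and the rescaling limit is the reduction of $N^q$.

## 3. Proof of Theorem B

**The inequality.** Pass to a subsequence along which $\mu_{N_n}\to\mu$. Write $N_n=N_{P_n}$, and let $R_n\to\infty$ be the least modulus of a root of $P_n$.

After multiplying by constants and extracting again, $P_n(R_nz)$ converges to a nonzero polynomial $Q$. It has a root on the unit circle, and $Q(0)\ne0$. The maps $F_n(z)=N_n(R_nz)/R_n$ converge to $F=(zQ'-Q,Q')$, which is not in $I(d)$ by Lemma 1. For all $R,\eta>0$, (D) gives
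$$\mu(|z|<R)\le\liminf\mu_{N_n}(|z|<R)\le\limsup\mu_{F_n}(|z|\le\eta)\le\mu_F(|z|\le\eta).$$
Hence $\mu(\mathbb C)\le\mu_F(\{0\})$.

This mass vanishes unless $\deg Q\ge2$ and the orbit of $0$ under $f=N_Q$ meets a hole. In that case let $h=f^j(0)$ be the first hole in the orbit. Here $j\ge1$ because $Q(0)\ne0$. Since $h$ is fixed with local degree one,
$$\mu_F(\{0\})=\frac{\deg_0(f^j)}{d^j}\cdot\frac{\delta(h)}{d-1}.$$

Let $e=\deg f$. The points $f^{j-1}(0)$ and $h$ are distinct preimages of $h$, so $f$ has local degree at most $e-1$ at $f^{j-1}(0)$. Thus $\deg_0(f^j)\le d^{j-1}(e-1)$. Also $\delta(h)\le d-e$. Therefore
$$\mu(\mathbb C)\le\frac{(e-1)(d-e)}{d(d-1)}\le\frac{\lfloor(d-1)^2/4\rfloor}{d(d-1)}<\frac14.$$

**Sharpness.** For $d=2$ the bound is $1$, so it is attained. For $d\geq3$ we generalize Nie's cubic example. Fix $2\le e\le d-1$, and let $\mathcal N_t$ be the Newton map of
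$$P_t(z)=(z^e-1)\bigl(1-(t^ez)^{d-e}\bigr).$$
Put
$$N_t(w)=t^{-1}\mathcal N_t(tw),\qquad F_t(w)=t^{e-1}\mathcal N_t(t^{1-e}w),\qquad \phi_t(w)=t^{e-1}\mathcal N_t(tw).$$
All roots for $N_t$ tend to $\infty$. The identity $\mathcal N_t^*\mu_{\mathcal N_t}=d\cdot\mu_{\mathcal N_t}$ gives $\phi_t^*\mu_{F_t}=d\cdot\mu_{N_t}$.

The map $F_t$ is the Newton map of $(w^e-t^{e(e-1)})(1-(tw)^{d-e})$, which tends to $w^e$. By (D) and Lemma 1,
$$\mu_{F_t}\to\frac{e-1}{d-1}\,\delta_0+\frac{d-e}{d-1}\,\delta_\infty .$$

Next, $P_t(tw)\to-1$ and $P_t'(tw)=et^{e-1}w^{e-1}+O(t^e)$. So $\phi_t$ converges to $\phi(w)=1/(ew^{e-1})$, locally uniformly on $\mathbb C$ in the spherical metric. By Hurwitz's theorem, $(\phi_t)_*\chi\to\phi_*\chi$ uniformly for every continuous $\chi$ with compact support in $\mathbb C$. Hence
$$\mu_{N_t}\to c\,\delta_0+(1-c)\,\delta_\infty,\qquad c=\frac{(e-1)(d-e)}{d(d-1)}.$$
Taking $e=\lfloor(d+1)/2\rfloor$ gives equality. ∎

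## 4. Necessity in Theorem A

Let $N=N_P$ be a Newton map of degree $d$ over $\mathbb L$. As in [N], we use the tree $T$ spanned by $\infty$ and the roots of $P$.

For a type II point $\xi$, let $Q_\xi$ be the reduction of $P$, normalized to have Gauss norm one in a coordinate at $\xi$. Its degree $n(\xi)$ is the number of roots of $P$ in $D_\xi$. Thus $\xi\in T$ exactly when $n(\xi)\ge1$. Let $e(\xi)$ be the number of distinct roots of $Q_\xi$.

The branch points of $T$ form the set $V=\{\xi:e(\xi)\ge2\}$. Counting leaves gives
$$\sum_{v\in V}(e(v)-1)=d-1. \tag{2}$$

If $n(\xi)\ge2$, then $\xi$ is fixed, with reduction $f_\xi=N_{Q_\xi}$ of degree $e(\xi)$ and holes as in Lemma 1. Moreover, $P''$ reduces to $Q_\xi''\not\equiv0$. So for $x\in\mathbb C$ with $Q_\xi(x)\ne0$,
$$B_\xi(x)\text{ contains exactly }\deg_xf_\xi-1\text{ zeros of }P''. \tag{3}$$

For a root $r$, let $B_r=\{|z-r|<R\}$, where $R$ is the distance to the nearest other root. On $B_r$ we have $P'/P=(z-r)^{-1}+h$ with $|h|\le1/R$, and so $|N(z)-r|\le|z-r|^2/R$. Hence $B_r$ is attracted to $r$ and contains no periodic type II point. Every $\xi$ with $n(\xi)=1$ has $D_\xi\subset B_r$ for some $r$.

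**Lemma 2.** Let $\phi$ be an analytic self-map of an open or closed disc $E\subset\mathbb L$. Let $D\subsetneq E$ be a closed disc with $\phi(D)=D$. Then $D$ contains no critical point of $\phi$.

*Proof.* Suppose it does. Normalize so that $E$ has radius $1$ and the critical point is $0$. Then $D$ has radius $r<1$, and $\phi=a_0+\sum_{j\ge2}a_jz^j$ with all $|a_j|\le1$. So $\phi(D)$ has radius at most $r^2<r$, a contradiction. ∎

Let $X$ be the set of repelling periodic type II points not in $V$. It is a union of cycles. By the discussion above, $n(\xi)=0$ for all $\xi\in X$. Let $v(\xi)$ correspond to the smallest closed disc containing $D_\xi$ and a root.

**Lemma 3.**

1. For $\xi\in X$ we have $v(\xi)\in V$ and $N(D_\xi)=D_{N(\xi)}$.
2. The discs $D_\xi$, $\xi\in X$, are pairwise disjoint.
3. The function $v(\cdot)$ is nonconstant on each cycle in $X$.

*Proof.* 1. Put $v=v(\xi)$. Then $D_\xi\subset B_v(x)$ for some $x\in\mathbb C$ with $Q_v(x)\ne0$. We have $n(v)\ge2$, since otherwise $\xi$ would lie in some $B_r$.

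If $e(v)=1$, then $f_v$ is an affine contraction and $x$ has an infinite orbit avoiding the holes. By (B1), $B_v(x)$ then wanders, which is impossible. So $v\in V$.

As $x$ is not a hole, $N(D_\xi)$ is a closed subdisc of $B_v(f_v(x))$ with boundary point $N(\xi)$. It is therefore the complement of the direction at $N(\xi)$ containing $v$. Since $T$ is connected and $N(\xi)\notin T$, this direction also contains $\infty$. Hence $N(D_\xi)=D_{N(\xi)}$.

2. Intersecting discs are nested. Apply Lemma 2 to an iterate fixing both points. By (B2), that iterate has a critical point in the smaller disc.

3. Suppose $v(\cdot)\equiv v$ on a cycle of period $q$. The directions at $v$ containing its points are not holes. By (B1), $N^q$ maps each of them to itself. This contradicts Lemma 2. ∎

By part 3, the repelling fixed type II points are exactly the points of $V$. Thus $k=\#V$, and $k\ge2$ whenever $X\neq\emptyset$.

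**Proposition 4.** Let $\omega$ be the number of zeros of $P''$ whose orbits converge to a root of $P$. Then
$$k+\sum_{\xi\in X}(\deg_\xi N-1)+\omega\le d-1. \tag{4}$$

*Proof.* We find three disjoint collections among the $d-2$ zeros of $P''$. The first consists of the $\omega$ zeros attracted to roots.

For $\xi\in X$, the disc $D_\xi$ contains no root of $P$ and no pole of $N$. By (B2) and the formula $N'=PP''/(P')^2$, it contains $\deg_\xi N-1$ zeros of $P''$. The orbit of each stays in finitely many root-free closed discs, so it does not converge to a root. These zeros form the second collection.

Each $v'\in V$ other than the largest has a next larger point $v\in V$. It lies in $B_v(a)$ for a multiple root $a$ of $Q_v$. This produces $k-1$ distinct pairs $(v,a)$. For each pair, Lemma 1 and (F) give a critical point $x$ of $f_v$ whose orbit is infinite and converges to $a$. This orbit avoids $\infty$ and the roots of $Q_v$, since they are fixed.

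By (3), $B_v(x)$ contains a zero of $P''$. By (B1), its orbit runs through the discs $B_v(f_v^j(x))$. These are distinct components of the complement of $T$, all at the same positive distance from the set of roots. So this zero belongs to neither earlier collection. Different pairs $(v,a)$ give different components $B_v(x)$, and hence different zeros.

Therefore $\omega+\sum_{X}(\deg_\xi N-1)+(k-1)\le d-2$. ∎

Now let $\xi_0,\dots,\xi_{q-1}$ be a cycle in $X$. By Lemma 3 and (B2), its rescaling limit at $\xi_0$ is conjugate to a composition of polynomials of degrees $\deg_{\xi_i}N$.

Möbius conjugate polynomials are affinely conjugate: if the conjugacy moves $\infty$, both are affinely conjugate to a power map. Hence any polynomial limit $g$ of this cycle satisfies
$$\kappa(g)\le\sum_i(\deg_{\xi_i}N-1),$$
by the inequality $ab-1\ge(a-1)+(b-1)$. Together with (4), this proves (1).

## 5. Existence in Theorem A

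A constant family has $k=1$ and $s=0$. So assume (1) with $k\ge2$, and fix periods $q_j\ge3\ell(g_j)$. Put $\nu=d-k\ge1$.

We construct a family in which a small disc near $z=1$ maps to a small disc near $z=0$ by an essentially arbitrary polynomial of degree $\nu$. A fixed quadratic map then sends chosen critical values back near $z=1$. Prescribing the return maps becomes a Hermite interpolation problem.

### Step 1. The ambient family

Let $A$ be a monic polynomial of degree $\nu$, let $\tau\in\mathbb C$ be small, and put $\rho=\tau^\nu$. Define
$$S(z)=\rho\,A\Bigl(\frac{z-1}{\tau}\Bigr),\qquad U(z)=\prod_{i=1}^{k-1}(z-\rho^i),$$
$$G(z)=S(0)U(0)+\int_0^zS(y)U'(y)\,dy,\qquad P(z)=zG(z).$$
The polynomial $P$ has degree $d$. Its coefficients are polynomial in $\tau$ and in the coefficients of $A$. Since $zP'-P=z^2G'$, its Newton map is
$$N(z)=\frac{z^2S(z)U'(z)}{P'(z)}. \tag{5}$$

At $\tau=0$ we have $S=(z-1)^\nu$, and $G$ becomes
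$$G_0(z)=(k-1)\int_0^zy^{k-2}(y-1)^\nu\,dy .$$
The integrand has constant sign on $(0,1)$, so $G_0(1)\ne0$. Thus $G_0$ has a zero of order $k-1$ at $0$ and $\nu$ simple nonzero roots.

For $1\le i\le k-1$, the polynomial $U(\rho^iw)$ is a power of $\rho$ times $\pm w^{k-1-i}(w-1)+O(\rho)$. Also
$$G(\rho^iw)=S(0)U(0)+\int_0^wS(\rho^iy)\,\frac{d}{dy}\bigl[U(\rho^iy)\bigr]\,dy,$$
and $S(\rho^iy)=(-1)^\nu+O(\tau)$. Therefore $P(\rho^iw)$ is a power of $\rho$ times
$$\pm w^{k-i}(w-1)+O(\tau), \tag{6}$$
whose coefficients are polynomial in $(A,\tau)$.

Now let $A=A(t)$ be any holomorphic germ, and let $\tau=t^L$ with $L\ge1$. Over $\mathbb L$, the roots of $P$ are:

* the root $0$;
* one root $\rho^i(1+o(1))$ for each $1\le i\le k-1$;
* $\nu$ roots with distinct nonzero reductions.

These $d$ roots are distinct, so we obtain a holomorphic family of degree $d$ Newton maps. Its set $V$ corresponds to the discs $|z|\le|\rho|^i$ for $0\le i\le k-1$. Hence it has exactly $k$ rescaling cycles of period one.

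### Step 2. Two charts

We again treat $A$ and $\tau$ as independent complex parameters.

Put $F(w)=N(\rho w)/\rho$. By (6) with $i=1$, $F$ is a holomorphic $\widehat{\mathbb C}$-valued function of $(w,A,\tau)$ near every point with $w\in\mathbb C^*$ and $\tau=0$. At $\tau=0$ it equals the Newton map of $w^{k-1}(w-1)$,
$$f(w)=\frac{w\,\bigl((k-1)w-(k-2)\bigr)}{kw-(k-1)},$$
which does not depend on $A$.

The quadratic map $f$ has attracting fixed points $0$ and $1$. By (F), they attract its two critical points. So the backward orbit of $\infty$ contains no critical point. Consequently the sets
$$Z_n=\{w: f^n(w)=\infty\ne f^{n-1}(w)\},\qquad n\ge1,$$
are pairwise disjoint subsets of $\mathbb C\setminus\{0,1\}$, with $\#Z_n=2^{n-1}$.

Near $z=1$ we use the chart $\psi(u)=1/(1-\tau u)$. By (5),
$$\Phi(u;A,\tau):=\frac{N(\psi(u))}{\rho}=A\Bigl(\frac{u}{1-\tau u}\Bigr)\cdot\frac{z^2U'(z)}{P'(z)}\bigg|_{z=\psi(u)} .$$
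At $\tau=0$ we have $P(1)=P'(1)=G_0(1)\ne0$. So $\Phi$ is holomorphic near every point with $u\in\mathbb C$ and $\tau=0$, and
$$\Phi(u;A,0)=\beta A(u),\qquad \beta=\frac{k-1}{G_0(1)}\neq0. \tag{7}$$

### Step 3. The initial polynomial

Choose a decomposition of each $g_j$ into indecomposables, and list all the factors as $p_1,\dots,p_r$. Let $\sigma$ be the permutation of $\{1,\dots,r\}$ sending each factor to the next one in the same $g_j$, cyclically. If $i$ indexes the first factor of $g_j$, then
$$g_j=p_{\sigma^{\ell(g_j)-1}i}\circ\dots\circ p_{\sigma i}\circ p_i .$$

Write $p_i(y)=\sum_{l=0}^{m_i}p_{il}y^l$, where $m_i=\deg p_i\ge2$. By (1),
$$m_0:=\nu-\sum_{i=1}^r(m_i-1)\ge1 .$$
Since $q_j\ge3\ell(g_j)$, we can choose integers $n_i\ge2$ such that the numbers $n_i+1$ sum to $q_j$ over the factors of $g_j$.

For each $n\ge2$, split $\{i:n_i=n\}$ into two groups whose sizes differ by at most one. Assign two different points of $Z_n$ to these groups, and let $b_i$ be the point assigned to the group of $i$. If $I$ is one group and $I'$ is the other, then
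$$\sum_{i\in I}m_i\le\sum_{i\in I}(m_i-1)+\#I'+1\le\sum_{i=1}^r(m_i-1)+1\le\nu .$$

Put $b_0=1$. Over each chosen point, the numbers $m_i$ can thus be completed by ones to a partition of $\nu$. The total branching is $\sum_{i=0}^r(m_i-1)=\nu-1$.

Apply (T), and rescale the variable to make the leading coefficient $\beta$. We obtain a monic polynomial $A_0$ of degree $\nu$ and distinct points $c_0,\dots,c_r$ such that
$$\beta A_0-b_i\ \text{ vanishes to order exactly } m_i \text{ at } c_i\qquad(0\le i\le r). \tag{8}$$

If $s=0$, take $A(t)=A_0$ and $\tau=t$, and go to Step 6.

### Step 4. Transversality

For $1\le i\le r$ define
$$H_i(u;A,\tau)=\rho-\frac1{F^{n_i}(\Phi(u;A,\tau))}.$$
The points $b_i,f(b_i),\dots,f^{n_i-1}(b_i)$ lie in $\mathbb C^*$, and $f^{n_i}(b_i)=\infty$. So $H_i$ is holomorphic near $(c_i;A_0,0)$. Since $\psi^{-1}(z)=(1-1/z)/\tau$, for $\tau\ne0$ we have the exact identity
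$$\psi^{-1}\circ N^{n_i+1}\circ\psi=\tau^{-(\nu+1)}H_i . \tag{9}$$

By (7), $H_i(u;A,0)=h_i(\beta A(u))$, where $h_i=-1/f^{n_i}$ has a simple zero at $b_i$. By (8),
$$H_i(c_i+y;A_0,0)=\theta_iy^{m_i}+O(y^{m_i+1}),\qquad\theta_i\ne0 .$$

For $x=(x_1,\dots,x_r)$ near $c=(c_1,\dots,c_r)$, expand
$$H_i(x_i+y;A,\tau)-\tau^{\nu+1}x_{\sigma i}=\sum_{l\ge0}J_{il}(A,x,\tau)\,y^l .$$
Let $J$ be the holomorphic map with components $J_{il}$, for $1\le i\le r$ and $0\le l<m_i$. Then $J(A_0,c,0)=0$.

**Lemma 5.** The derivative of $J$ with respect to $(A,x)$ at $(A_0,c,0)$ is surjective.

*Proof.* A tangent vector is a pair $(\dot A,\dot x)$ with $\deg\dot A\le\nu-1$. The $i$-th block of its image is
$$\beta\,h_i'\bigl(\beta A_0(c_i+y)\bigr)\cdot\bigl(\dot A(c_i+y)+\dot x_iA_0'(c_i+y)\bigr)\pmod{y^{m_i}}.$$
The first factor is a unit, so it suffices to prescribe the second.

Since $\sum_{i=1}^r(m_i-1)\le\nu-1$, Hermite interpolation lets us prescribe $\dot A(c_i+y)$ modulo $y^{m_i-1}$ for all $i$ at once. The function $A_0'(c_i+y)$ vanishes to order exactly $m_i-1$. So $\dot x_i$ adjusts the coefficient of $y^{m_i-1}$ freely, without changing the lower ones. ∎

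### Step 5. Prescribing the limits

We first find $\tau=t^L$ and $\lambda_i=\gamma_it^{\alpha_i}$, with positive integers $L,\alpha_i$ and $\gamma_i\in\mathbb C^*$, such that
$$p_{i,m_i}\,\tau^{\nu+1}\lambda_{\sigma i}=\theta_i\lambda_i^{m_i}\qquad(1\le i\le r). \tag{10}$$

The linear map $(a_i)\mapsto(m_ia_i-a_{\sigma i})$ is invertible, because every $m_i\ge2$. Taking logarithms therefore solves (10) for the $\gamma_i$. The exponents must satisfy $m_i\alpha_i-\alpha_{\sigma i}=L(\nu+1)$, whose solution is
$$\alpha_i=L(\nu+1)\sum_{n\ge0}\frac1{m_im_{\sigma i}\cdots m_{\sigma^ni}} .$$
These are positive rational multiples of $L$, so they are integers for a suitable $L$.

Now consider the equations
$$J_{il}(A,x,t^L)=p_{il}\,\tau^{\nu+1}\lambda_{\sigma i}\lambda_i^{-l}\qquad(1\le i\le r,\ 0\le l<m_i). \tag{11}$$
By (10), each right side is a constant multiple of $\lambda_i^{m_i-l}$. It is therefore holomorphic in $t$ and vanishes at $t=0$. By Lemma 5 and the implicit function theorem, (11) has a holomorphic solution $(A(t),x(t))$ with value $(A_0,c)$ at $t=0$. This defines our family $N_t$.

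Put $M_{i,t}(y)=\psi(x_i(t)+\lambda_iy)$. By (9),
$$M_{\sigma i,t}^{-1}\circ N_t^{n_i+1}\circ M_{i,t}(y)=\sum_{l\ge0}\frac{J_{il}\,\lambda_i^l}{\tau^{\nu+1}\lambda_{\sigma i}}\,y^l .$$
For $l<m_i$ the coefficient equals $p_{il}$, by (11). For $l=m_i$ it tends to $p_{i,m_i}$, by (10) and because $J_{i,m_i}\to\theta_i$. By (10) and Cauchy's estimates, the remaining terms sum to $O(\lambda_i)$ on compact sets. Hence
$$M_{\sigma i,t}^{-1}\circ N_t^{n_i+1}\circ M_{i,t}\longrightarrow p_i\quad\text{locally uniformly on }\mathbb C. \tag{12}$$
Composing around a cycle of $\sigma$ gives $M_{i,t}^{-1}\circ N_t^{q_j}\circ M_{i,t}\to g_j$, where $i$ indexes the first factor of $g_j$.

It remains to check the periods and the independence. Let $\xi_i$ be the image of the Gauss point under $M_{i,t}$. Its disc has centre $1+\tau(c_i+o(1))$ and radius $|\tau\lambda_i|<|\tau|$. So the $\xi_i$ are distinct and lie in $|z-1|<1$. By (12), $N^{n_i+1}$ sends $\xi_i$ to $\xi_{\sigma i}$ with local degree $m_i$.

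For $1\le n\le n_i$, the map $\rho^{-1}N_t^n\circ M_{i,t}$ tends to the finite constant $f^{n-1}(b_i)$. So $N^n(\xi_i)$ lies in $|z|\le|\rho|$, and it is none of $\xi_1,\dots,\xi_r$. The $s$ cycles of $\sigma$ therefore give $s$ distinct repelling cycles, of exact periods $q_1,\dots,q_s$.

### Step 6. There are no other cycles

By (7), (8) and Weierstrass preparation, $\partial_u\Phi(u;A(t),\tau)$ has $m_0-1$ zeros that are Puiseux series of the form $u=c_0+o(1)$. The corresponding points $\psi(u)$ are critical points of $N$ with reduction $1$. There $P$ and $P'$ do not vanish, so these points are zeros of $P''$.

Since $b_0=1$, their images have the form $\rho(1+o(1))$. By the list of roots in Step 1, these images lie in the attracting disc of the root of absolute value $|\rho|$. Thus $\omega\ge m_0-1$.

By the end of §4, the cycles already constructed contribute at least $\sum_j\kappa(g_j)=\sum_{i=1}^r(m_i-1)$ to the sum in (4). But
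$$k+\sum_{i=1}^r(m_i-1)+(m_0-1)=k+\nu-1=d-1 .$$
A further repelling cycle would contribute at least one more, contradicting (4). So the family has type $(k;g_1,\dots,g_s)$. This proves Theorem A. ∎

## 6. An obstruction in period two

**Proposition 6.** Suppose a family has type $(2;g_1,\dots,g_s)$, with $s\ge1$ and $\sum\kappa(g_j)=d-3$. If all $s$ higher periods equal two, then $s=1$.

By (1), the hypothesis on the type holds whenever $s=d-3\geq1$. So for $d\ge5$ no family has $d-3$ rescaling cycles of period two, although every choice of periods $\ge3$ occurs.

*Proof.* Write $V=\{v,v'\}$. By Lemma 3, each cycle in $X$ has one point with $v(\xi)=v$ and one with $v(\xi)=v'$.

Let $h$ be the direction at $v$ containing $v'$. It is a hole, so $f_v$ fixes it with local degree one. If $v(\xi)=v$, then $\xi\in B_v(x)$ for some $x\in f_v^{-1}(h)\setminus\{h\}$. Let $r\ge1$ be the number of points in this set. Their local degrees sum to $e(v)-1$. By (3), the corresponding discs contain $e(v)-1-r$ zeros of $P''$ in total.

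Define $r'\ge1$ in the same way at $v'$. By (2),
$$d-3\le\sum_{\xi\in X}(\deg_\xi N-1)\le d-1-r-r' .$$
Hence $r=r'=1$. So the discs $D_\xi$, $\xi\in X$, lie in one direction $B$ at $v$ and one direction $B'$ at $v'$. They contain all zeros of $P''$ in $B\cup B'$.

Let $E\subset B$ and $E'\subset B'$ be the smallest closed discs containing the respective discs $D_\xi$. The map $N:B\to B_v(h)$ has degree $a=e(v)-1$. Suppose the preimage of $E'$ in $B$ consists of $c$ closed discs. By (B1) and (B2), it contains $a-c$ zeros of $P''$. It also contains every $D_\xi\subset B$, and hence all $a-1$ zeros of $P''$ in $B$. Thus $c=1$, and so $N(E)\subset E'$.

Symmetrically $N(E')\subset E$. Lemma 2, applied to $N^2:E\to E$, shows that every $D_\xi\subset B$ with $\xi\in X$ equals $E$. Hence $s=1$. ∎
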